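# Mutual Information and the Cost of Tensor Network Descriptions of Classical Data

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine what the scaling of mutual information (MI) implies about the size of a tensor network that models classical data. For translation-invariant data in $d$ dimensions whose block MI grows as $L^\nu$, the bond dimension $D$ needed for an excess cross-entropy $\varepsilon$ per site obeys $\varepsilon^{-(\nu-d+1)/(d-\nu)}\lesssim\log D\lesssim\varepsilon^{-d/(d-\nu)}$. Both exponents are optimal, and every exponent between them is realized by ergodic data. This holds for nonnegative, complex, Born and locally purified networks, with site-dependent tensors of unlimited precision. For images, an area law is compatible with $\log D=\Theta(\varepsilon^{-2})$, the cost of a lookup table. For text with $\nu\approx0.82$, the excess loss of a matrix product state decays no faster than about $(\log D)^{-0.22}$. We also solve a dependency tree model of text in which the tree is hidden. Its MI exponent depends on the word frequencies as well as on the dependency lengths.

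## I. Introduction

Tensor networks were developed to describe quantum many-body states and are now also used as probabilistic models of classical data [1, 2]. In both settings, one would like to know from a measurable property of the target whether a network of moderate size can describe it.

In physics, this role is played by the scaling of entanglement and mutual information (MI) [3]. Its reach is fairly well understood. An area law for the von Neumann entropy does not guarantee an efficient matrix product state (MPS) [4]. In two dimensions, even strong area laws do not guarantee an efficient global approximation by projected entangled pair states (PEPS) with efficiently describable entries [5]. Local approximation is easier: for pure states, a Rényi area law of order below one gives a PEPS with $\log D=O(1/\delta)$ that reproduces local observables to accuracy $\delta$ [6].

Lu, Kanász-Nagy, Kukuljan and Cirac carried this approach over to classical data [1]; see also Ref. [7]. They measured an area law in simple images and a power law $I(L)\propto L^{0.82}$ in text. They suggested that PEPS are efficient for the former, and that MPS and tree networks are inefficient for the latter.

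Other work makes parts of this picture rigorous. The state of an autoregressive model must grow with the MI if the model is to match the MI or the distribution exactly [8, 9]. Hahn, Degen and Futrell bound the loss of predictors with limited memory [10], and Sharan *et al.* bound the loss of finite-context predictors when the MI is bounded [11]. Further bounds are known for special targets, such as hidden Markov sources [12] and targets associated with gapped Hamiltonians [13]. These results leave open which bond dimensions are compatible with a given MI scaling, and in particular whether an area law makes images easy for PEPS.

In this work, we answer both questions for the loss used to train generative models, the cross-entropy per site. We find the exact range of the exponent that relates $\log D$ to the excess loss. The result confirms the suggestion of Ref. [1] for text and fixes its rate. For images, it shows that the suggested implication fails: in the worst case, an area law gives only what a table of patch probabilities already gives. The main tool is a counting bound for tensor networks that depends neither on the system size nor on the precision of the tensors.

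Section II defines the problem and states the main theorem. Section III gives three general bounds. Sections IV and V treat images and text, and construct the sources that attain the bounds. Section V also revisits the dependency tree model of Ref. [1]. We conclude in Sec. VI. The longer proofs are in Appendices A–D.

## II. Efficient Description of Classical Data

### A. Sources and Mutual Information

A *source* is a translation-invariant random field $X$ on $\mathbb Z^d$ with values in a finite alphabet $\Sigma$. Text has $d=1$ and images have $d=2$. We write $S(A)$ for the Shannon entropy of $X_A$ in bits, $H_2$ for the binary entropy, $\partial A$ for the set of edges leaving $A$, and $\Lambda_L=\{1,\dots,L\}^d$. The entropy rate is $h=\lim_L S(\Lambda_L)/L^d=\inf_L S(\Lambda_L)/L^d$. The symbols $\lesssim$ and $\asymp$ denote bounds up to positive constants, for large $L$ or small $\varepsilon$.

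The block MI is
$$I(L)=2^dS(\Lambda_L)-S(\Lambda_{2L}).$$
For text, this is the left:right MI of Ref. [1]. For images, it is the sum of one top:bottom and two left:right MIs. By the chain rule, it is controlled by the center:surroundings MI,
$$I(L)\le(2^d-1)\,I(\Lambda_L:\Lambda_L^c).\tag{1}$$
An area law corresponds to $I(L)\asymp L^{d-1}$. A telescoping sum gives
$$e(L):=\frac{S(\Lambda_L)}{L^d}-h=\sum_{k\ge0}\frac{I(2^kL)}{(2^{k+1}L)^d}.\tag{2}$$
For $\nu<d$, an upper or lower bound of order $L^\nu$ on $I(L)$ therefore gives the corresponding bound of order $L^{\nu-d}$ on $e(L)$.

### B. Tensor Network Models and Excess Loss

A network on $\Lambda_N$ has one tensor per site and one bond of dimension at most $D$ per edge. The tensors may vary with the site and with $N$. Let $T(x)$ denote the contraction. We consider the standard model classes [2]:

- *nonnegative networks*, with nonnegative tensors and $Q\propto T$;
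- *Born machines*, with complex tensors and $Q\propto|T|^2$;
- *locally purified networks*, with an extra index $y$ at each site and $Q(x)\propto\sum_y|T(x,y)|^2$;
- *linear networks*, with complex tensors such that $T\ge0$, and $Q\propto T$.

Let $P_N$ be the law of $X_{\Lambda_N}$. Within a given class, define
$$\varepsilon(D)=\limsup_{N\to\infty}N^{-d}\inf_Q D_{\rm KL}(P_N\|Q),\qquad D(\varepsilon)=\min\{D\ge2:\varepsilon(D)\le\varepsilon\}.$$
Thus $\varepsilon(D)$ is the best achievable cross-entropy per site, minus $h$.

Every model above is a linear network of bond dimension at most $D^2$. Conversely, a Born machine with nonnegative tensors belongs to every class, with bond dimension at most $D^2$. We prove lower bounds for linear networks, whose loss we denote by $\varepsilon_{\rm lin}$. We prove upper bounds for nonnegative Born machines, whose loss we denote by $\varepsilon_+$. All statements about the order of $\log D(\varepsilon)$ then hold for all four classes.

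**Problem** (Bond dimension from mutual information). *Given that $I(L)\asymp L^\nu$, how can $D(\varepsilon)$ grow as $\varepsilon\to0$?*

**Theorem 1.** *Let $\nu>0$ and $d-1\le\nu<d$, and set*
$$\gamma_-=\frac{\nu-d+1}{d-\nu},\qquad\gamma_+=\frac{d}{d-\nu}.$$

*(a) Every source with $I(L)\asymp L^\nu$ satisfies $\varepsilon^{-\gamma_-}\lesssim\log D(\varepsilon)\lesssim\varepsilon^{-\gamma_+}$.*

*(b) For every $\gamma\in[\gamma_-,\gamma_+]$, there is an ergodic source on at most four symbols with $I(L)\asymp I(\Lambda_L:\Lambda_L^c)\asymp L^\nu$ and $\log D(\varepsilon)=\varepsilon^{-\gamma+o(1)}$. More precisely, $\log D(\varepsilon)\asymp\varepsilon^{-\gamma}$, except at $(\nu,\gamma)=(d-1,d)$, where $\log D(\varepsilon)\asymp[\varepsilon\log^2(1/\varepsilon)]^{-d}$.*

Part (a) is proved in Sec. III, and part (b) is completed in Appendix C.

## III. Bounds on the Bond Dimension

### A. Lower Bound from Cut Ranks

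A network with complex entries has no hidden random variable to which data processing could be applied. We use a pointwise bound instead. For a subspace $V$ of complex functions on a finite set, define its envelope
$$w_V(x)=\max\{|f(x)|:f\in V,\ \|f\|_1\le1\}.$$
The next lemma is the standard bound on total sensitivity [14], proved with an Auerbach basis.

**Lemma 1.** $\sum_xw_V(x)\le\dim V$.

*Proof.* Choose $f_1,\dots,f_r$ in the unit ball of $V$, with $r=\dim V$, so as to maximize the modulus of their determinant. By Cramer's rule, every $f$ in the unit ball equals $\sum_ic_if_i$ with $|c_i|\le1$. Hence $w_V\le\sum_i|f_i|$. ∎

Consider a linear network and a region $A$. Fixing the indices on $\partial A$ and contracting the tensors in $A$ gives a function of $x_A$. Let $V_A$ be the span of these functions, so that $\dim V_A\le D^{|\partial A|}$. Every conditional distribution $Q(\,\cdot\,|x_{A^c})$ lies in $V_A$ and has unit norm. Therefore
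$$Q(x_A|x_{A^c})\le w_{V_A}(x_A).$$
By averaging, the same bound holds when we condition on only part of $A^c$. For disjoint regions $A_i$, the chain rule then gives
$$Q(x)\le\prod_iw_{V_{A_i}}(x_{A_i}).\tag{3}$$

Lemma 1 and the nonnegativity of relative entropy give $\mathbb E[-\log w_{V_A}(X_A)]\ge S(A)-|\partial A|\log D$. Packing $\Lambda_N$ with $\lfloor N/L\rfloor^d$ cubes of side $L$, we obtain
$$\varepsilon_{\rm lin}(D)\ge e(L)-\frac{2d\log D}{L}\qquad\text{for every }L.\tag{4}$$
For $d=1$, this is a counterpart for arbitrary complex tensors of the memory–surprisal bound of Ref. [10].

### B. Upper Bound from Lookup Tables

Any distribution on a cube with $n$ sites is a nonnegative Born machine with $D=|\Sigma|^n$. Each internal bond carries a copy of the whole configuration. Each tensor checks that its bonds agree with one another and with its own symbol, and one tensor supplies the square root of the probability. Taking independent copies of $P_L$, and uniform symbols on the leftover sites, gives
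$$\varepsilon_+\big(|\Sigma|^{L^d}\big)\le e(L).\tag{5}$$

*Proof of Theorem 1(a).* By Eq. (2), $e(L)\asymp L^{\nu-d}$. We can thus choose $L_1\asymp L_2\asymp\varepsilon^{-1/(d-\nu)}$ with $e(L_1)\ge2\varepsilon$ and $e(L_2)\le\varepsilon$. If $\varepsilon_{\rm lin}(D)\le\varepsilon$, Eq. (4) gives $\log D\ge\varepsilon L_1/2d\asymp\varepsilon^{-\gamma_-}$. Equation (5) reaches loss $\varepsilon$ with $\log D\asymp L_2^d\asymp\varepsilon^{-\gamma_+}$. ∎

These bounds also compare the model classes, for every source. If a linear network reaches loss $\varepsilon$ with bond dimension $D$, then Eqs. (4) and (5) show that a nonnegative Born machine reaches $2\varepsilon$ with
$$\log D'=\lceil 2d\,\varepsilon^{-1}\log D\rceil^d\log|\Sigma|.$$
The unbounded separations known for exact representations [2] thus become at most quasi-polynomial when the loss is measured per site.

### C. Lower Bound from Counting

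For $d\ge2$, the argument of Sec. III A cannot give the exponent $\gamma_+$. A direct count of parameters also fails. The whole network has $O(N^dD^{2d})$ parameters, which is unbounded as $N\to\infty$. A single region is coupled to its surroundings through a boundary vector with exponentially many entries. The following lemma avoids both problems by counting envelopes.

**Lemma 2.** *Let $A$ be a cube with $a$ sites, and let $r=D^{|\partial A|}$. There is a list $\mathcal R$ of probability distributions on $\Sigma^A$, depending only on $A$, $\Sigma$ and $D$, with the following properties.*

1. *$\log|\mathcal R|\le Ca^2D^{2d}$, where $C$ depends only on $|\Sigma|$.*
2. *Every $R\in\mathcal R$ satisfies $R\ge|\Sigma|^{-2a}/3$.*
3. *For every linear network of bond dimension $D$ on a box containing $A$, some $R\in\mathcal R$ satisfies $w_{V_A}\le3rR$.*

The proof is in Appendix A. It uses Warren's bound on sign patterns [15], which has also been used to bound the pseudo-dimension of tensor networks [16]. Inserting Lemma 2 into Eq. (3) gives
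$$\varepsilon_{\rm lin}(D)\ge\frac1a\Big(\min_{R\in\mathcal R}\mathbb E[-\log R(X_A)]-\log3r\Big)-h.\tag{6}$$
It now suffices to find a source that no member of a short, fixed list compresses well.

## IV. Bond Dimension Scaling in Images

### A. A Random Patch Model

The model consists of patches of many sizes on a background of noise. Let $\theta$ be a uniformly random $d$-tuple of 3-adic integers, that is, of infinite strings of ternary digits. For $j\ge1$, the *level-$j$ cubes* are the cubes of side $3^j$ whose lowest corner $x$ satisfies $x+\theta\equiv0\pmod{3^j}$. These grids are nested, and each level-$j$ cube has $n_j=3^{dj}$ sites.

Each level has a fixed *codebook*, which is a list of $M_j=2^{\lfloor n_j/2\rfloor}$ binary patterns on the cube. Independently, each level-$j$ cube is *active* with probability $\eta_j$ and picks a uniformly random entry of its codebook. We require $\sum_j\eta_j\le1/2$, so that almost surely every site lies in finitely many active cubes. A site takes its value from the largest active cube containing it. If there is none, it is an independent fair bit. The resulting source is binary and translation invariant.

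**Proposition 1.** *Fix $\sigma>0$ and suppose that $\eta_j\le3^{-\sigma j}$ for all $j$. There are constants $C$ and $j_0$, depending only on $d$ and $\sigma$, and a choice of codebooks such that the following hold.*

*(i) For every finite nonempty region $A$,*
$$I(A:A^c)\le C|\partial A|+C\log(2|A|)+\sum_j\eta_j\min\{|A|,3^j|\partial A|\}.$$

*(ii) If $j\ge j_0$ and $\eta_j\ge3^{-2\sigma j}$, then $\varepsilon_{\rm lin}(\lfloor2^{n_j/(16d)}\rfloor)\ge\eta_j/10$.*

*(iii) For every $j$, $\varepsilon_+(n_j2^{n_j})\le p_j+H_2(p_j)/n_j$, where $p_j=1-\prod_{i>j}(1-\eta_i)$.*

The proof is in Appendix B. Large patches are rare, so they add little to the MI, which is an average. However, a model whose loss is well below $\eta_j$ must contain information about the level-$j$ codebook, which has exponentially many entries. A small weight on a complex component also drives the quantum counterexamples of Ref. [4].

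### B. Area Law Scaling

**Theorem 2.** *Let $d\ge2$. There is a constant $C_d$ with the following property. Among the binary ergodic sources that satisfy $I(A:A^c)\le C_d|\partial A|$ for every finite region $A$,*
$$\sup\log D(\varepsilon)\asymp\varepsilon^{-d}.$$
*Moreover, one fixed source in this class has $\log D(\varepsilon)\asymp[\varepsilon\log^2(1/\varepsilon)]^{-d}$.*

*Proof.* The upper bound follows from Eqs. (1), (2) and (5), with constants that are uniform over the class.

For the lower bounds, we take $\sigma=1$. Patch sources are ergodic (Appendix C). For $d\ge2$, the isoperimetric inequality gives $\log(2|A|)\lesssim|\partial A|$. By Proposition 1(i), the area law therefore holds with a uniform constant whenever $\sum_j3^j\eta_j\le2$.

Given a small $\varepsilon$, take the largest $j$ with $3^{-j}/10>\varepsilon$. Set $\eta_j=3^{-j}$, and set all other activation probabilities to zero. Part (ii) gives $\log D(\varepsilon)\gtrsim3^{dj}\asymp\varepsilon^{-d}$.

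For a single source, take $\eta_j=3^{-j}/j^2$ for all $j$. Then $p_j\asymp\eta_j$, and parts (ii) and (iii) show that $\log D(\varepsilon)\asymp n_j$ when $\eta_j\asymp\varepsilon$. ∎

For images, the worst case under an area law is thus $D=2^{\Theta(1/\varepsilon^2)}$. Up to the constant in the exponent, this is the cost of storing the probability of every patch of side $1/\varepsilon$. The theorem does not say that MNIST or any other real dataset is hard. It says that a measurement of MI scaling cannot certify that the dataset is easy.

## V. Bond Dimension Scaling in Text

### A. Power Law Scaling

For $d=1$ and $0<\nu<1$, Theorem 1 can be written as
$$(\log D)^{-(1-\nu)/\nu}\lesssim\varepsilon(D)\lesssim(\log D)^{-(1-\nu)},\tag{7}$$
and both sides are attained. If the scaling with $\nu\approx0.82$ measured in Ref. [1] persists at large $L$, the loss of the best MPS lies between about $(\log D)^{-0.22}$ and $(\log D)^{-0.18}$. In particular, it cannot decay as any power of $D$.

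The derivation of Eq. (4) uses only the number of bonds that separate a block from the rest. In the usual tree tensor networks and in the multi-scale entanglement renormalization ansatz, $O(\log L)$ bonds separate an interval of length $L$. These architectures therefore require
$$\log D(\varepsilon)\gtrsim\frac{\varepsilon^{-\nu/(1-\nu)}}{\log(1/\varepsilon)}.$$

### B. A Hierarchical Pair Model

The lower exponent is attained by a version of the random pair model [1, 3] in which a single random offset fixes all pairs. Let $0<\mu<1$, and set
$$\kappa=\frac{\mu}{1-\mu},\qquad m_j=2^{\lceil\kappa j\rceil},\qquad\ell_j=2^jm_j.$$
Let $\theta$ be a uniformly random 2-adic integer. A site $t$ has level $j\ge1$ if the lowest nonzero binary digit of $t+\theta$ has weight $2^{j-1}$. Its partner is the site $t\pm\ell_j$ obtained by flipping the digit of weight $\ell_j$. This defines a perfect matching. The two sites of each pair share one fair bit, independently of all other pairs.

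**Proposition 2.** *This source has $I(L)\asymp I(\Lambda_L:\Lambda_L^c)\asymp L^\mu$ and $\log D(\varepsilon)\asymp\varepsilon^{-\mu/(1-\mu)}$.*

The proof is in Appendix C. The network carries one bit for each pair up to a cutoff length and ignores all longer pairs.

### C. Dependency Tree Model

Reference [1] generates words by a Markov process along a random dependency tree. By counting the edges that cross a cut, it relates an edge length distribution $q_k\propto k^{-\alpha}$ to the MI exponent through $\nu=2-\alpha$. That calculation treats the tree as known, whereas the measured MI is that of the words alone. We now compute the latter in the case where parents precede their children and are chosen independently.

Fix $0<\lambda<1$ and a distribution $q_k\asymp k^{-\alpha}$ on $k\ge1$, with $1<\alpha<2$. Each position $t\in\mathbb Z$ independently is a root with probability $1-\lambda$, or has parent $t-k$ with probability $\lambda q_k$. A root draws its word from a distribution $\pi$ of full support. A child of the word $v$ draws the word $w$ with probability $M(v,w)$, where $\pi M=\pi$.

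This is a mixture transition model [17]. When $M$ is the identity, it is a cache model of word repetition [18]. In this subsection the vocabulary may be countable. Define
$$\delta_n=S(X_0|X_{-n},\dots,X_{-1})-h.$$

**Theorem 3.** *(a) For a vocabulary of $m$ words and any $M$, $\delta_n\lesssim m\,n^{1-2\alpha}$. Hence $I(L)$ is bounded.*

*(b) Let $M$ be the identity and let $\pi_w\asymp w^{-1/\beta}$ be a Zipf distribution, with $0<\beta<1$. Then $\delta_n\asymp n^{\nu-1}$, where*
$$\nu=2-\alpha(2-\beta).\tag{8}$$
*If $\nu>0$, then $I(L)\asymp L^\nu$.*

The proof is in Appendix D. A repetition at distance $k$ stands out from chance only if the word has frequency below about $k^{-\alpha}$. With a finite vocabulary, no word is that rare at large $k$, and an area law results. With a Zipf vocabulary, such words have total probability of order $k^{-\alpha(1-\beta)}$, which lowers the exponent.

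Here $\beta$ is the Heaps exponent of vocabulary growth, and the relation of Ref. [1] is the limit $\beta\to1$ of Eq. (8). For example, $\nu=0.82$ and $\beta=0.9$ give $\alpha\approx1.07$ rather than $1.18$. The model always has $\nu<\beta$, whereas the Santa Fe processes of Dębowski have $\nu=\beta$ [19].

## VI. Summary and Outlook

We have determined the full range of bond dimension exponents that is compatible with a given MI exponent. For text, a power law forces a bond dimension that is exponential in a power of $1/\varepsilon$, and it fixes that power to within an interval of length one. For images, an area law allows everything from constant bond dimension to the cost of a lookup table. In the dependency tree model, the MI exponent determines the dependency lengths only once the word frequencies are known.

These statements are asymptotic, while measurements cover a finite range of lengths. Our hard sources are built from random codebooks and rely on rare patches. We do not know whether an area law for a Rényi MI of order above one, which penalizes rare events, would give $\log D=O(1/\varepsilon)$ for images, in analogy with Ref. [6]. It also remains to extend Theorem 3 to trees with edges in both directions.

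## Appendix A: Proof of the Counting Lemma

We use the following form of Warren's theorem [15]. A family of $s$ real polynomials of degree at most $k$ in $p\le s$ variables takes at most $(8eks/p)^p$ sign patterns in $\{-,0,+\}^s$. Since there are at most $3^s$ patterns in any case, the bound $(8eks)^p$ holds for all $p$.

Let $n=|\Sigma|^a$. Pad all bonds of the tensors in $A$ to dimension $D$, adding dummy bonds at the boundary of the box. These tensors are described by $p=2|\Sigma|D^{2d}a$ real parameters. Their contraction is an $n\times r$ matrix $Y$ whose entries are polynomials of degree $a$ and whose column space is $V_A$. For real $t\ne0$, define
$$F=YY^\dagger(YY^\dagger+t^2)^{-1}.$$
Then $0\le F\le\mathbb 1$, and as $t\to0$, $F$ converges to the orthogonal projector $\Pi$ onto $V_A$. By the adjugate formula, each entry of $F$ is a ratio of polynomials of degree at most $2an$ in $p+1$ real variables. The common denominator $\det(YY^\dagger+t^2)$ is positive.

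Set $\delta=1/(4n)$. Compare the real and imaginary parts of every entry of $F$ with all multiples of $\delta$ in $[-1,1]$. The outcomes form the sign pattern of at most $2n^2(8n+1)\le18n^3$ polynomials. The number of patterns is therefore at most
$$(288\,e\,a\,n^4)^{p+1}\le2^{Ca^2D^{2d}}.$$

For each subspace $V$ that occurs, fix parameters that produce it, and fix $t$ so small that $F$ is entrywise within $\delta$ of $\Pi$. Assign $V$ to the resulting pattern, and choose one representative $V'$ for each pattern that is used. The projectors $\Pi$ and $\Pi'$ then differ entrywise by at most $(2+\sqrt2)\delta\le1/n$.

Let $f\in V$ with $\|f\|_1\le1$, and put $f'=\Pi'f\in V'$. Then $|f(x)-f'(x)|\le1/n$ for every $x$, so $\|f'\|_1\le2$. It follows that
$$w_V\le2w_{V'}+1/n.$$
Let $R$ be the right-hand side divided by its sum $Z$. Lemma 1 gives $Z\le2\dim V'+1\le3\min\{r,n\}$. Hence $w_V\le3rR$ and $R\ge1/(3n^2)$. These distributions form the list $\mathcal R$. ∎

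## Appendix B: Analysis of the Random Patch Model

We write $\theta_j$ for $\theta$ modulo $3^j$. It takes $n_j$ values and determines the grids of all levels up to $j$.

### 1. Mutual Information

We prove part (i) for arbitrary codebooks, starting from
$$I(A:A^c)\le I(X_A:\theta)+I(X_A:X_{A^c}|\theta).$$

For the first term, choose $J=O(\log(2|A|))$ with $|A|^2\sum_{i>J}\eta_i\le1$. Let $G$ be the event that an active cube of level above $J$ meets $A$. It has probability at most $1/|A|$. Given $G^c$ and $\theta$, the law of $X_A$ depends only on $\theta_J$. Revealing $\theta_J$ and the indicator of $G$ gives
$$I(X_A:\theta)\le\log n_J+1+\mathbb P(G)|A|=O(\log(2|A|)).$$

For the second term, fix $\theta$. Call a cube $K$ *cut* if it meets both $A$ and $A^c$. Let $W$ record, for each cut cube, whether it is active and, if so, the restriction of its pattern to the smaller of $K\cap A$ and $K\setminus A$.

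Given $W$, the variables of different cubes and the background bits remain independent. The unrevealed part of each of them affects only one side of the cut. Hence $X_A$ and $X_{A^c}$ are conditionally independent, and the second term is at most
$$S(W|\theta)\le\mathbb E_\theta\sum_j\ \sum_{\substack{K\text{ cut}\\ \text{of level }j}}\Big[H_2(\eta_j)+\eta_j\min\{|K\cap A|,|K\setminus A|\}\Big].$$
Each cut cube contains an edge of $\partial A$, so each level has at most $|\partial A|$ cut cubes. Also, $\sum_jH_2(\eta_j)$ is bounded in terms of $\sigma$.

It remains to bound the minima. In a cube $K$ of side $\ell$, join each ordered pair of sites by changing one coordinate at a time. Each edge lies on at most $\ell^{d+1}/2$ of these paths. If $K$ contains $b$ edges of $\partial A$, it follows that $|K\cap A|\,|K\setminus A|\le b\,\ell^{d+1}/2$. The smaller part thus has at most $b\ell$ sites. Summed over the disjoint cubes of level $j$, the minima are at most $3^j|\partial A|$. Their sum is also at most $|A|$. This proves (i).

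### 2. Lower Bound on the Loss

Fix a level $j$ with $\eta_j\ge3^{-2\sigma j}$. Let $\bar X$ be the source in which every level-$j$ cube receives fresh fair bits in place of a codebook entry. Let $\bar h$ be its entropy rate. The law of $\bar X$ does not depend on the level-$j$ codebook.

*Step 1: the entropy gap.* Call a level-$j$ cube *visible* if it is active and lies in no larger active cube. This has probability $v\in[\eta_j/2,\eta_j]$. Let $U$ consist of $\theta_j$ and the visibility indicators of the level-$j$ cubes that meet $\Lambda_N$. Then
$$S(U)\le(1+o(1))\,N^dH_2(v)/n_j.$$

Given $U$, the contents of the visible cubes are independent of one another and of the rest of the field. The rest has the same law in $X$ and $\bar X$. A visible cube inside $\Lambda_N$ has entropy at most $n_j/2$ in $X$ and exactly $n_j$ in $\bar X$. The cubes on the boundary contribute $o(N^d)$. Using $S(X_{\Lambda_N})\le S(X_{\Lambda_N}|U)+S(U)$ and $S(\bar X_{\Lambda_N})\ge S(\bar X_{\Lambda_N}|U)$, we obtain
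$$\bar h-h\ge\frac v2-\frac{H_2(v)}{n_j}\ge\frac{\eta_j}{5}.\tag{B1}$$
The last step holds for large $j$, because $H_2(v)=O(jv)$.

*Step 2: no member of the list detects the codebook.* Let $D=\lfloor2^{n_j/(16d)}\rfloor$. Let $A$ be a cube of side $\ell=\lceil10n_j/\eta_j\rceil$, so that $a=\ell^d=2^{O(j)}$. Take the list $\mathcal R$ of Lemma 2. It satisfies $\log|\mathcal R|\le Ca^22^{n_j/8}$, and each member obeys $0\le-\log R\le B:=2a+2$.

Fix the other codebooks, and draw the $M_j$ entries of the level-$j$ codebook independently and uniformly. For $R\in\mathcal R$, regard
$$\Phi_R=\mathbb E[-\log R(X_A)]$$
as a function of these entries.

At most $a$ level-$j$ cubes meet $A$. They pick distinct entries except with probability at most $a^2/M_j$. When they do, their contents, averaged over the codebook, are independent fair bits. For large $j$, the mean of $\Phi_R$ is therefore at least
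$$\mathbb E[-\log R(\bar X_A)]-\frac{Ba^2}{M_j}\ge S(\bar X_A)-1\ge a\bar h-1.$$

Changing one entry changes $\Phi_R$ by at most $aB/M_j$, since that entry is picked in $A$ with probability at most $a/M_j$. McDiarmid's inequality [20] bounds the probability of falling $u$ below the mean by $\exp(-2u^2/\sum_ic_i^2)$, where $c_i$ are the largest single-variable changes. With $u=1$ and a union bound,
$$\mathbb P\Big(\min_{R\in\mathcal R}\Phi_R<a\bar h-2\Big)\le2^{Ca^22^{n_j/8}}\exp\Big(-\frac{2M_j}{a^2B^2}\Big).$$
Since $M_j\ge2^{(n_j-1)/2}$, while $a$ and $B$ are $2^{O(j)}$, this is at most $2^{-j-1}$ for $j\ge j_0(d,\sigma)$.

The estimate is uniform in the other codebooks. If we draw all codebooks independently, the failure probabilities therefore sum to less than one. Hence one choice of codebooks works for all the levels in (ii) at once.

*Step 3: conclusion.* For this choice, $\log3r\le2+\ell^{d-1}n_j/8$. Equations (6) and (B1) give, for large $j$,
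$$\varepsilon_{\rm lin}(D)\ge\frac{\eta_j}{5}-\frac{4+\ell^{d-1}n_j/8}{\ell^d}\ge\frac{\eta_j}{5}-\frac{n_j}{\ell}\ge\frac{\eta_j}{10}.$$
This proves (ii).

### 3. Upper Bound on the Loss

We first note that an unknown offset is cheap. Let $Q_1,\dots,Q_k$ be nonnegative Born machines of bond dimension $D$. Normalize their amplitudes and add them by taking direct sums of the tensors. The sum has bond dimension $kD$ and $\ell_2$ norm at most $k$. The resulting distribution satisfies
$$Q\ge Q_i/k^2\qquad\text{for every }i.\tag{B2}$$

Let $\rho$ be the law of the content of a level-$j$ cube given $\theta_j$. It is the same for all cubes and all values of $\theta_j$. Let $\rho_0$ be this law conditioned on the cube lying in no larger active cube, an event of probability $1-p_j$. Then
$$S(\rho)\le H_2(p_j)+(1-p_j)S(\rho_0)+p_jn_j.$$
Given $\theta$ and the activities above level $j$, the cubes that lie in no larger active cube are independent with law $\rho_0$. Hence $h\ge(1-p_j)S(\rho_0)/n_j$.

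For each value of $\theta_j$, take a lookup table for $\rho$ on every level-$j$ cube inside $\Lambda_N$, and fair bits elsewhere. Combine these $n_j$ networks by Eq. (B2). The result has bond dimension $n_j2^{n_j}$, and its cross-entropy per site is asymptotically at most $S(\rho)/n_j\le h+p_j+H_2(p_j)/n_j$. This proves (iii). ∎

## Appendix C: The Pair Model and the Range of Exponents

### 1. Proof of Proposition 2

Sites of level $j$ have density $2^{-j}\asymp\ell_j^{\mu-1}$. Half of them are the left ends of their pairs. Given $\theta$, the MI between two disjoint regions is the number of pairs that join them.

The pairs inside a window of length $n$ are determined by $\theta$ modulo a power of two that is at most $2n$. The window therefore has MI at most $\log(2n)$ with $\theta$. Consequently,
$$I(\Lambda_L:\Lambda_L^c)\le\log(2L)+\sum_j2^{-j}\min\{\ell_j,L\}\lesssim L^\mu,$$
$$I(L)\ge\sum_{j:\,\ell_j\le L}2^{-j-1}\ell_j-\log(4L)\gtrsim L^\mu.$$
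Together with Eq. (1), these give the MI scaling. The lower bound on $D(\varepsilon)$ then follows from Theorem 1(a).

For the upper bound, fix $J$ and a value of $\theta$ modulo $2\ell_J$. Take the uniform distribution subject to equality within every pair of level at most $J$ that lies inside $\Lambda_N$. At most $m_j$ pairs of level $j$ pass over any bond. Carrying one bit for each of them gives a nonnegative Born machine with $\log D\le\sum_{j\le J}m_j$.

Combining the $2\ell_J$ offsets by Eq. (B2) gives $\log D\lesssim2^{\kappa J}$. The cross-entropy per site is asymptotically at most
$$1-\sum_{j\le J}2^{-j-1}=\frac12+2^{-J-1}.$$
Conditioning on $\theta$ shows that $h\ge1/2$. The loss is thus at most $2^{-J-1}$, and $\log D(\varepsilon)\lesssim\varepsilon^{-\kappa}$. ∎

### 2. Proof of Theorem 1(b)

*The lower endpoint.* Put $\mu=\nu-d+1$. On each line parallel to the first axis, place an independent copy of the pair model. If $\mu=0$, use instead the stationary binary Markov chain with flip probability $1/4$, which has an exact representation with $D=2$. Call this source $X'$.

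Both $I(L)$ and $I(\Lambda_L:\Lambda_L^c)$ gain a factor of order $L^{d-1}$, so both are of order $L^\nu$. A product of MPS is a PEPS, so $\log D(\varepsilon)\lesssim\varepsilon^{-\gamma_-}$. Theorem 1(a) gives the matching lower bound.

*The other exponents.* Let $\gamma\in(\gamma_-,\gamma_+]$ and $\sigma=d/\gamma$, so that $\sigma\ge d-\nu$. Let $X$ be a patch source, independent of $X'$, with $\eta_j=c\,3^{-\sigma j}$ and $c>0$ small. In the exceptional case $(\nu,\gamma)=(d-1,d)$, take $\eta_j=3^{-j}/j^2$, as in Theorem 2.

By Proposition 1(ii) and (iii), $X$ has $\log D(\varepsilon)\asymp n_j$ when $\eta_j\asymp\varepsilon$. This is the order stated in the theorem.

We next check that $X$ has $I(\Lambda_L:\Lambda_L^c)\lesssim L^\nu$. If $\nu=d-1$, then $\sum_j3^j\eta_j<\infty$, and Proposition 1(i) gives the claim. If $\nu>d-1$, the sum in Proposition 1(i) is at most a constant times
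$$L^{d-1}\sum_{3^j\le L}3^{(\nu-d+1)j}+L^d\sum_{3^j>L}3^{-(d-\nu)j}\lesssim L^\nu.$$

Now consider the four-symbol source $(X,X')$. Its MIs are the sums of those of the components, so they are of order $L^\nu$. Summing a linear network over the $X'$ symbols preserves its bond dimension and does not increase the relative entropy. The lower bound for $X$ therefore applies to the pair. The product of networks for the two components adds their losses and their values of $\log D$. Since $\gamma>\gamma_-$, this gives the matching upper bound.

*Ergodicity.* Attach the random choices of each cube to its lowest corner, and those of each pair to its left end. Each model is then a factor of an ergodic rotation times an independent and identically distributed field, and so is ergodic.

For $d=1$, the joint rotation of the 2-adic and 3-adic offsets is ergodic by the Chinese remainder theorem. Hence $(X,X')$ is ergodic. For $d\ge2$, the source $X'$ is mixing along the second axis. It is therefore weakly mixing, and its product with an ergodic source is ergodic. ∎

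## Appendix D: Dependency Tree Model

We use natural logarithms here. The function
$$\phi(u,v)=u\ln(u/v)-u+v$$
is nonnegative, jointly convex and homogeneous of degree one. It satisfies $\phi(u,v)\le(u-v)^2/v$, and $\phi(u+c,v+c)\le\phi(u,v)$ for $c\ge0$.

The parent of position $0$ is independent of the earlier words. The law of $X_0$ given the whole past is therefore
$$g_w=(1-\lambda)\pi_w+\lambda\sum_{k\ge1}q_kM(X_{-k},w).$$
Let $\bar g$ be its conditional expectation given the last $n$ words. Then
$$\delta_n=\sum_w\mathbb E\,\phi(g_w,\bar g_w).\tag{D1}$$
Replacing $\bar g$ by any other distribution that depends only on the last $n$ words gives an upper bound on $\delta_n$.

### 1. Upper Bounds

Write $s\sim t$ if the two positions lie in the same tree. In that case they are joined to their nearest common ancestor by disjoint paths. Summing over the lengths of these paths gives
$$\sum_t\mathbb P(s\sim t)\le\sum_{i,i'\ge0}\lambda^{i+i'}=(1-\lambda)^{-2}=:K.$$
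Given the forest, every word has law $\pi$, and different trees are independent. Hence $|\mathrm{Cov}(f(X_s),f(X_t))|\le\mathbb P(s\sim t)\,\mathrm{Var}_\pi f$ for bounded $f$.

Define
$$R_w=\lambda\sum_{k>n}q_kM(X_{-k},w),\qquad\rho_w=\mathbb ER_w\lesssim n^{1-\alpha}\pi_w.$$
Since $\mathrm{Var}_\pi M(\cdot,w)\le\pi_w$, we have $\mathrm{Var}\,R_w\le K\pi_w\sum_{k>n}q_k^2$.

Let $g'$ be obtained from $g$ by replacing each $R_w$ with $\rho_w$. It is a distribution that depends only on the last $n$ words. With $b_w=(1-\lambda)\pi_w$,
$$\mathbb E\,\phi(g_w,g'_w)\le\frac{\mathrm{Var}\,R_w}{b_w}\lesssim n^{1-2\alpha}.\tag{D2}$$
Summing over $m$ words gives the bound in (a). Moreover,
$$I(L)=\sum_{n=0}^{L-1}(\delta_n-\delta_{n+L}).\tag{D3}$$
This is bounded in $L$, because $\alpha>1$ makes $\sum_n\delta_n$ finite.

For (b), we apply Eq. (D2) to the words $w\le w_0:=n^{\alpha\beta}$. They contribute $O(n^{1-2\alpha+\alpha\beta})=O(n^{\nu-1})$.

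For the remaining words, we use
$$\mathbb E\,\phi(g_w,g'_w)\le\mathbb E\,\phi(R_w+b_w,\rho_w+b_w)\le\mathbb E\Big[R_w\ln\frac{R_w+b_w}{\rho_w+b_w}\Big].$$
In the last step, the linear terms cancel in expectation, and the term multiplied by $b_w$ is nonpositive by Jensen's inequality.

The word $X_{-k}$ is independent of the forest. Hence $\mathbb P(X_{-k'}=w|X_{-k}=w)\le\pi_w+\mathbb P(-k\sim-k')$, which gives
$$\mathbb E[R_w|X_{-k}=w]\le\rho_w+K\max_{k'>n}q_{k'}.$$
Expanding the factor $R_w$ as a sum over $k$ and applying Jensen's inequality again, we find
$$\mathbb E\,\phi(g_w,g'_w)\le\rho_w\ln\big(1+Cn^{-\alpha}/\pi_w\big).$$
The sum of these terms over $w>w_0$ is at most a constant times
$$n^{1-\alpha}\sum_{w>w_0}w^{-1/\beta}\ln\big(1+C'(w/w_0)^{1/\beta}\big)\lesssim n^{1-\alpha}w_0^{1-1/\beta}=n^{\nu-1}.$$
Thus $\delta_n\lesssim n^{\nu-1}$.

### 2. Lower Bound

Call a position in $[-2n,-n-1]$ *isolated* if it is a root with no child at a negative position. This has probability at least $(1-\lambda)\prod_k(1-\lambda q_k)\ge(1-\lambda)^2$. Given the forest, the words at isolated positions are independent samples from $\pi$. They are also independent of the last $n$ words.

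Let $B_w$ be the event that some isolated position carries the word $w$. If $n\pi_w\le1$, then $\mathbb P(B_w)\ge(1-\lambda)^2n\pi_w/2$. On $B_w$ we have $g_w\gtrsim n^{-\alpha}$. Thus, for a constant $c_1>0$,
$$u_w:=\mathbb E[g_w\mathbf 1_{B_w}]\ge c_1n^{1-\alpha}\pi_w.$$
By conditional independence given the forest,
$$v_w:=\mathbb E[\bar g_w\mathbf 1_{B_w}]\le n\pi_w\,\mathbb E\bar g_w=n\pi_w^2.$$

Consider the words with $\pi_w\le c_1e^{-2}n^{-\alpha}$. For large $n$ they satisfy $n\pi_w\le1$, and hence $u_w\ge e^2v_w$. Nonnegativity, convexity and homogeneity of $\phi$ give
$$\mathbb E\,\phi(g_w,\bar g_w)\ge\phi(u_w,v_w)\ge u_w.$$
These words have total probability of order $n^{-\alpha(1-\beta)}$. Equation (D1) therefore gives $\delta_n\gtrsim n^{1-\alpha-\alpha(1-\beta)}=n^{\nu-1}$.

Finally, suppose that $\nu>0$. Equation (D3) gives $I(L)\lesssim L^\nu$. Its terms are nonnegative, since $\delta_n$ is nonincreasing. Keeping only those with $n<\tau L$, we obtain
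$$I(L)\ge(c\,\tau^\nu-C\tau)L^\nu$$
for large $L$. Since $\nu<1$, the coefficient is positive for small fixed $\tau$. ∎
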